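\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{{\mbox{\textsc{opt}}}}
\newcommand{\J}{{\cal J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{The price of bags in scheduling on unknown machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-stage scheduling problems in which jobs of arbitrary sizes are packed into unsplittable bags before the machines are revealed. There will be at most $m$ machines, and the makespan is compared with that of an optimal schedule which knows the machines and uses no bags.
We first ask how many bags are needed for a ratio of $1+\eps$. The known bounds were $\Omega(m\log\frac1\eps)$ and $O(m/\eps)$. We show that the answer is $m/\sqrt{\eps}$, up to a factor polylogarithmic in $\frac1\eps$, for every $m\geq\eps^{-3/2}$. The bags are found in polynomial time, and they serve all machine speeds and all monotone norms simultaneously. The lower bound holds already for identical machines whose number is drawn from a known distribution.
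We then consider exactly $m$ bags and an unknown number of identical machines. Here we improve the ratio $\frac53$ of Stein and Zhong to $\frac32$, which halves the gap to their lower bound of $\frac43$.
\end{abstract}

{Keywords: Approximation algorithms; Two-stage optimization problems; Speed-robust scheduling; Multiprocessor scheduling.}

\section{Introduction}
We consider scheduling problems in which the jobs have to be grouped before the machines are known. The input is a set $\J$ of $n$ jobs with positive sizes, and two integers $b\geq m\geq2$. We write $p(S)$ for the total size of a job set $S$, and we let $P=p(\J)$. In the first stage, $\J$ is partitioned into at most $b$ {\em bags}. Then a {\em scenario} is revealed, and every bag is sent as a whole to one machine.

In the model of Stein and Zhong \cite{SZ}, a scenario is a number $k\leq m$ of identical machines. In the more general model of Eberle et al.\ \cite{EHMNSS}, it is a non-zero vector of $m$ non-negative speeds. The {\em load} of a machine is the total size that it receives, its completion time is its load divided by its speed, and the {\em makespan} is the largest completion time. A set of bags is {\em $\rho$-robust} if in every scenario the bags have a schedule whose makespan is at most $\rho$ times the optimal makespan of the original jobs. For $k$ identical machines we denote the latter by $\opt_k$. As usual in this area, the definition assumes that the second stage is solved optimally. In polynomial time it can be solved within a factor of $1+\eps$ \cite{HS88}.

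Buchem et al.\ \cite{BEKSW} let $k$ be drawn from a known distribution, and gave polynomial time approximation schemes (PTAS's) for choosing the bags. Epstein and Levin \cite{EL} obtained efficient schemes, also for $\ell_p$ norms. These results compare a set of bags with the best set of bags, so they do not tell how much is lost by using bags at all. We address two basic questions about this loss. How many bags make it negligible, and how large is it with only $m$ bags?

\paragraph{An overview of our results.}
In Section \ref{sec:upper} we give a polynomial time algorithm that creates
$$O\left(\left(\frac{m}{\sqrt\eps}+\frac1{\eps^2}\right)\log^4\frac1\eps\right)$$
bags with the following property. For {\em every} schedule of the jobs on $m$ machines, there is a schedule of the bags in which no machine has more than $1+\eps$ times its original load. Hence the bags are $(1+\eps)$-robust for arbitrary speeds, and the same guarantee holds for every monotone norm of the completion times. In particular, for the makespan and $\ell_p$ objectives of \cite{EL}, one set of bags is within $1+\eps$ of the expected optimum without bags, for all distributions at once.

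In Section \ref{sec:lower} we show that $\Omega(m/\sqrt\eps)$ bags are necessary. For arbitrary speeds this holds for every $m\geq2$. For $m\geq5/\eps$ it holds even for the expected makespan in the stochastic model of \cite{BEKSW,EL}. Thus, with $b=\alpha m$ bags and $m\geq\alpha^3$, the best robustness factor in both models is $1+\alpha^{-2}$, up to a factor polylogarithmic in $\alpha$ in the second term. The previous bounds were $1+O(1/\alpha)$ and, for arbitrary speeds, $1+e^{-O(\alpha)}$. It also follows that arbitrary jobs need exponentially more bags per machine than infinitesimal or equal jobs.

In Section \ref{sec:three} we turn to $b=m$ and identical machines. We prove that every instance has a $\frac32$-robust set of $m$ bags, and that a $(\frac32+\eps)$-robust set can be found in polynomial time. To the best of our knowledge, this is the first improvement of the bound $\frac53$ of \cite{SZ}.

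We do not determine the exact factor for $b=m$, which now lies in $[\frac43,\frac32]$. For the number of bags, the polylogarithmic factor and the range $m<\eps^{-3/2}$ remain open. Our results do not cover maximizing the minimum load.

\paragraph{Related work.}
For $b=m$ and identical machines, Stein and Zhong \cite{SZ} gave a $(\frac53+\eps)$-robust algorithm and a lower bound of $\frac43$. The tight factors are $\frac{1+\sqrt2}2$ for infinitesimal jobs and $\frac43$ for equal jobs \cite{SZ,EHMNSS}. For arbitrary speeds and $b=m$, Eberle et al.\ \cite{EHMNSS} obtained $2-\frac1m$ for arbitrary jobs and the tight factor $\frac e{e-1}$ for infinitesimal jobs.

The closest work on larger values of $b$ is by Mina\v{r}\'{\i}k and Sgall \cite{MS}. They proved that the tight factor for infinitesimal jobs is $1/(1-(1-\frac1m)^b)$, which corresponds to $\Theta(m\log\frac1\eps)$ bags. They also treated small jobs and equal jobs. For arbitrary jobs the best bound was $1+\frac{m-1}b$ (see \cite{EHMNSS,MS}), which corresponds to $\Theta(m/\eps)$ bags. Recently, Buchem, Megow and Weber \cite{BMW} studied the total completion time objective. They showed that for that objective and identical machines, arbitrary jobs are no harder than equal jobs, and they noted that this is not known for the makespan.

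We use several known ideas. Uniting two equal numbers is a standard reduction for subset sum \cite{KX}, and a similar pigeonhole argument underlies the algorithm for equal jobs in \cite{MS}. The exchange of subsets of equal sum in Lemma \ref{lem:sum} is adapted from Eisenbrand and Shmonin \cite{ES} and from the sparsification lemma of Jansen, Klein and Verschae \cite{JKV}. Superadditive and dual feasible functions are classical tools for packing problems (see \cite{FS}). Our good sizes and records are discrete versions of the rising sun argument from real analysis. In Section \ref{sec:three}, the folding of sorted bags comes from \cite{SZ,EHMNSS}, and the initial local search is in the spirit of \cite{FH}.

\section{A near optimal number of bags for arbitrary speeds\label{sec:upper}}
Our algorithm repeatedly unites {\em items}. An item is a set of jobs together with a size, which may be rounded up. Initially every job is an item, and the final items are the bags.

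We say that a multiset $A'$ of sizes {\em $\rho$-replaces} a multiset $A$ if the following holds. For every partition of $A$ into $m$ (possibly empty) parts with totals $L_1,\ldots,L_m$, there is a partition of $A'$ into $m$ parts with totals at most $\rho L_1,\ldots,\rho L_m$. When replacements are applied one after another, their factors multiply. When they are applied to disjoint sub-multisets and the other items are kept, the factor for the whole multiset is the largest of their factors.

\subsection{Preprocessing steps}
Let $0<\eps\leq\frac12$, and scale the sizes so that $P=m$. Let $R=\lceil64\ln\frac2\eps\rceil$, let $M$ be the smallest power of two that is at least $\frac{R+1}\eps$, and let
$$\Lambda=\log_2(4M),\qquad N_0=2^{12}\left(m\Lambda^2\sqrt M+\Lambda M^2\right).$$

\paragraph{Uniting small jobs.}
As long as two items have sizes at most $\frac\eps2$, we unite them.

\begin{lemma}\label{lem:small}
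The resulting items $(1+\eps)$-replace the jobs.
\end{lemma}
\begin{proof}
Give part $i$ the capacity $(1+\eps)L_i$, and keep the jobs that were not united in their parts. The free capacity is always at least $\eps P=\eps m$ in total, so some part has free capacity at least $\eps$. Every new item has size at most $\eps$, and therefore the new items can be inserted one by one.
\end{proof}

At most one item of size at most $\frac\eps2$ remains, and it becomes a bag. There are at most $\frac{2m}\eps$ other items.

\paragraph{Rounding item sizes.}
We round the size of each of these items up to the next number of the form $a\cdot2^j$, where $a,j$ are integers and $M\leq a<2M$. This is a $(1+\frac1M)$-replacement. From now on we only unite two items of equal size, so all sizes keep this form. The total size is at most $2m$, and thus at most $2m$ items have size at least $1$ at any time. The smaller items fall into $H=\lceil\log_2\frac2\eps\rceil$ {\em classes}, one for each interval $[2^i,2^{i+1})$ with $-H\leq i\leq-1$. After scaling, the sizes in one class are integers in $[M,2M)$.

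\paragraph{Uniting frequent sizes.}
If some size occurs more than $m$ times, then every partition has two items of this size in a common part. Uniting two such items is therefore a $1$-replacement, which we call an {\em exact step}.

Exact steps alone may leave $mM$ items in a class. The heart of this section is the next lemma, which allows us to continue down to $N_0$ items.

\begin{lemma}\label{lem:thin}
Let $A$ be a multiset of $N\geq N_0$ integers in $[M,2M)$ in which no value occurs more than $m$ times. One can find in polynomial time at least $\frac N{32}$ disjoint pairs of equal items, such that the multiset $A'$ obtained by uniting each pair $(1+\frac1M)$-replaces $A$.
\end{lemma}

\subsection{Thinning a class}
We now prove Lemma \ref{lem:thin}. Let $n_p\leq m$ be the multiplicity of the size $p$, and let $D=N/m$. Our assumptions give
\begin{equation}\label{eq:D}
2^{12}\Lambda^2\sqrt M\leq D\leq M\qquad\mbox{and}\qquad N\geq2^{12}\Lambda M^2 .
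\end{equation}

\paragraph{Choosing the pairs.}
A size $p$ that occurs in $A$ is {\em good} if for every integer $1\leq y\leq p$, at least $\frac{Ny}{4M}$ items have sizes in $(p-y,p]$. An item is good if its size is good.

\begin{lemma}
At least $\frac N2$ items are good.
\end{lemma}
\begin{proof}
Take the largest size $p$ that is not good, and an interval $(p-y,p]$ that violates the condition. Repeat this with the largest size not exceeding $p-y$ that is not good, and so on. We obtain disjoint intervals inside $(0,2M)$ that cover all sizes that are not good. They contain at most $\frac N{4M}\cdot2M$ items.
\end{proof}

We create $A'$ by uniting $\lfloor n_p/8\rfloor$ pairs of each good size $p$. The number of pairs is at least $\frac N{16}-M\geq\frac N{32}$.

Fix a partition $X_1,\ldots,X_m$ of $A$, and give machine $i$ the capacity $c_i=\sum_{p\in X_i}(p+1)$. This is at most $1+\frac1M$ times the total of $X_i$, so it suffices to pack $A'$ into these capacities. We first show that no linear programming certificate rules out such a packing, even if we add some dummy items. The room reserved by the dummy items will then be used to round a fractional packing.

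\paragraph{Valuations.}
A {\em valuation} is a function $V$ from the non-negative integers to the non-negative reals with $V(x+x')\geq V(x)+V(x')$ for all $x,x'$. It is non-decreasing, and $V(0)=0$. Fix a valuation, and define
$$Z=\frac1m\Big(\sum_{i=1}^mV(c_i)-\sum_{p\in A}V(p)\Big),\qquad \sigma=\frac{V(4M)}{4M},\qquad g(p)=V(2p)-2V(p).$$
All three are non-negative. The quantity $mZ$ is the surplus of the machines over the items, and uniting two items of size $p$ uses up $g(p)$ of this surplus. Superadditivity gives $V(2M)\leq2\sigma M$. It also gives $V(x)\leq2\sigma x$ for $1\leq x\leq4M$, since $\lfloor4M/x\rfloor\geq2M/x$.

The next lemma is our main tool for bounding $Z$ from below. Its point is that a machine pays for rounding only once, regardless of its number of items.

\begin{lemma}\label{lem:round}
Let $\lambda,x\geq0$. Suppose that we are given disjoint groups of items, each contained in one set $X_i$. For every group $G$ we are given integers $0\leq z^-_G\leq z_G\leq z^+_G$ with $z_G\leq\sum_{p\in G}(p+1)$ and $z^+_G-z^-_G\leq x$. We are also given an affine function $f_G$ of slope $\lambda$ that is at most $V$ at the points $z^-_G$ and $z^+_G$. Then
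$$mZ\geq\sum_G\Big(f_G(z_G)-\sum_{p\in G}V(p)\Big)-m\lambda x .$$
\end{lemma}
\begin{proof}
Consider the groups of one machine $i$. Start with $t_G=z^-_G$ for all of them, and raise one $t_G$ at a time to $z^+_G$ as long as $\sum t_G\leq\sum z_G$ is maintained. At the end $\sum z_G-x\leq\sum t_G\leq\sum z_G$. Hence $\sum V(t_G)\geq\sum f_G(t_G)\geq\sum f_G(z_G)-\lambda x$. The numbers $t_G$ and the ungrouped items of $X_i$ have total at most $c_i$, so their values sum to at most $V(c_i)$. Now sum over the machines.
\end{proof}

\paragraph{The surplus is large.}
The following lemma is the only place where we exploit that $A$ has many distinct sizes.

\begin{lemma}\label{lem:large}
It holds that $Z\geq\frac{\sigma D}{32\Lambda}$.
\end{lemma}
\begin{proof}
Assume that $\sigma>0$. For $r=0,\ldots,2\Lambda$ let $\lambda_r=\frac\sigma4(1+\frac r{2\Lambda})\in[\frac\sigma4,\frac\sigma2]$. An integer $z\in[0,4M]$ is an {\em $r$-record} if it maximizes $V(z')-\lambda_rz'$ over $0\leq z'\leq z$. Zero is an $r$-record. There is also one in $[2M,4M]$, because $V(4M)-4M\lambda_r\geq2\sigma M\geq V(2M)$. Thus every item $p$ lies between two consecutive $r$-records $a_r(p)\leq p<a^+_r(p)$, and $a_r(p)$ maximizes $V(z)-\lambda_rz$ over $0\leq z\leq p$.

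Every $(r+1)$-record is an $r$-record. Therefore the length $d_r(p)=a^+_r(p)-a_r(p)\in[1,2^\Lambda]$ is non-decreasing in $r$, and $\lfloor\log_2d_r(p)\rfloor$ is unchanged in at least $\Lambda$ of the $2\Lambda$ steps from $r$ to $r+1$. There are $2\Lambda(\Lambda+1)\leq4\Lambda^2$ combinations of a step and a value of this logarithm. By averaging, there are an index $r$, a power of two $x$, and a set $E$ of at least $\frac N{4\Lambda}$ items such that
$$x\leq d_r(p)\leq d_{r+1}(p)<2x\qquad\mbox{for all }p\in E .$$

We apply Lemma \ref{lem:round} with slope $\lambda_{r+1}$ and width $2x$. Every $p\in E$ forms its own group, with $z^-=a_{r+1}(p)$, $z=p+1$ and $z^+=a^+_{r+1}(p)$. The function $f$ agrees with $V$ at $z^-$, and it is at most $V$ at $z^+$ since $z^+$ is an $(r+1)$-record. Write $a=a_r(p)$. The maximizing properties of $a_{r+1}(p)$ and of $a$ give
$$f(p)\geq V(a)+\lambda_{r+1}(p-a)\geq V(p)+(\lambda_{r+1}-\lambda_r)(p-a).$$
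Since $\lambda_{r+1}-\lambda_r=\frac\sigma{8\Lambda}$ and $\lambda_{r+1}\geq\frac\sigma4$, we get $f(p+1)-V(p)\geq\frac\sigma8+\frac\sigma{8\Lambda}(p-a+1)$.

At most $\frac{4M}x$ intervals between consecutive $r$-records have length at least $x$, and every size occurs at most $m$ times. So every value of the positive integer $p-a_r(p)+1$ is taken by at most $\frac{4Mm}x$ items of $E$. The $j$-th smallest of these numbers is thus at least $\frac{jx}{4Mm}$, and their sum is at least $\frac{|E|^2x}{8Mm}$. We conclude that
$$mZ\geq\frac{\sigma|E|}8+\sigma x\left(\frac{|E|^2}{64\Lambda Mm}-m\right).$$
By (\ref{eq:D}) we have $|E|\geq\frac{mD}{4\Lambda}\geq8m\sqrt{\Lambda M}$. Hence the last term is non-negative, and the claim follows.
\end{proof}

\paragraph{Uniting good items is cheap.}
We first bound each value $g(p)$, and then their sum.

\begin{lemma}\label{lem:max}
Every good size $p$ satisfies $g(p)\leq Z/\Lambda$.
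\end{lemma}
\begin{proof}
Let $g=g(p)$ and $w=\lceil64M\Lambda^2/D\rceil$. By (\ref{eq:D}), $w\leq128M\Lambda^2/D\leq M$. If $g\leq16\sigma w$, then Lemma \ref{lem:large} and (\ref{eq:D}) give $g\leq2^{16}M\Lambda^3Z/D^2\leq Z/\Lambda$. So assume that $g>16\sigma w$. In particular $V(2p)>0$, and thus $\sigma>0$.

For an integer $0\leq y\leq p$ let $h(y)=V(2p)-V(2p-2y)$. Since $2V(p-y)$ is at most $2V(p)$ and at most $V(2p-2y)$, we have
\begin{equation}\label{eq:below}
V(p-y)\leq\tfrac12V(2p)-\tfrac12\max\{g,h(y)\}.
\end{equation}
For $r=0,\ldots,\Lambda$ let $\mu_r=2\sigma(1+\frac r\Lambda)\in[2\sigma,4\sigma]$, and let $y_r$ be the smallest integer $y\in[w,p]$ with $h(y)\leq2\mu_ry$. It exists because $h(p)=V(2p)\leq4\sigma p$. The numbers $y_r$ are non-increasing and lie in $[1,2^\Lambda)$. Hence there is an index $r<\Lambda$ with $y_r\leq2y_{r+1}$.

Consider the items whose sizes are in $(p-y_{r+1},p]$. On each machine we arrange them in pairs, leaving out at most one item. As $p$ is good and $y_{r+1}\geq w$, the number of paired items is at least $\frac{Ny_{r+1}}{4M}-m\geq\frac{Ny_{r+1}}{8M}$.

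We apply Lemma \ref{lem:round} with these pairs as groups. For each pair, $z$ is its total size, $z^-=2p-2y_r$, $z^+=2p$, and $f(t)=V(2p)-\mu_r(2p-t)$. The definition of $y_r$ ensures that $f(z^-)\leq V(z^-)$. By (\ref{eq:below}), a paired item of size $p-y$ contributes at least
$$\tfrac12\max\{g,h(y)\}-\mu_ry$$
to the sum in the lemma. We claim that this is at least $\frac g{4\Lambda}$. If $y<w$, this holds since $\mu_ry\leq4\sigma w<\frac g4$. If $w\leq y<y_{r+1}$, then $h(y)>2\mu_{r+1}y$, and the contribution is at least $\frac g2(1-\frac{\mu_r}{\mu_{r+1}})\geq\frac g{4\Lambda}$.

The slope times the width is $2\mu_ry_r\leq16\sigma y_{r+1}$. Therefore
$$Z\geq y_{r+1}\left(\frac{Dg}{32M\Lambda}-16\sigma\right)\geq w\cdot\frac{Dg}{64M\Lambda}\geq\Lambda g ,$$
where the second inequality uses $g>16\sigma w\geq1024\,\sigma M\Lambda^2/D$.
\end{proof}

\begin{lemma}\label{lem:sum}
The sum of $g(p)$ over all good items is at most $4mZ$.
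\end{lemma}
\begin{proof}
Let $Y$ be the multiset of good items in $X_i$, and let $s$ be its total size. Consider all multisets $Y'$ of good sizes that have total size $s$ and satisfy $\sum_{q\in Y'}V(2q)\geq\sum_{q\in Y}V(2q)$. Choose one with the fewest sizes of odd multiplicity.

Suppose that it has at least $2\Lambda$ such sizes, and take $2\Lambda$ of them. They have $16M^2$ subsets, whose sums are integers in $[0,4M\Lambda)$. So two disjoint non-empty subsets have equal sums. In $Y'$ we can exchange the first subset for the second, or the second for the first. Both exchanges reduce the number of sizes of odd multiplicity, and one of them does not decrease $\sum V(2q)$. This is a contradiction.

Hence $Y'$ consists of pairs of equal sizes and fewer than $2\Lambda$ unpaired sizes. By superadditivity and Lemma \ref{lem:max},
$$V(s)\geq\frac12\sum_{q\in Y'}V(2q)-\frac12\sum_{q\ \mathrm{unpaired}}g(q)\geq\sum_{q\in Y}\Big(V(q)+\frac{g(q)}2\Big)-Z .$$
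Adding the other items of $X_i$ and summing over $i$ gives $mZ\geq\frac12\sum g(q)-mZ$, where the sum is over all good items.
\end{proof}

Let $A''$ consist of $A'$ and $12M$ {\em dummy} items of size $4M$.

\begin{corollary}\label{cor:dual}
Every valuation satisfies $\sum_{p\in A''}V(p)\leq\sum_{i=1}^mV(c_i)$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:sum}, passing from $A$ to $A'$ increases the total value by at most $\frac{mZ}2$. By Lemma \ref{lem:large} and (\ref{eq:D}), we have $\frac{mZ}2\geq\frac{N}{256\Lambda M}\cdot V(4M)\geq12M\cdot V(4M)$, which covers the dummy items.
\end{proof}

\paragraph{Packing the items.}
Let $d\leq2M+1$ be the number of distinct sizes in $A''$, and let $u\in\mathbb Z^d$ be their vector of multiplicities. Let $Q_i$ be the set of non-negative integer vectors that describe multisets of these sizes with total at most $c_i$.

We claim that $u$ belongs to the Minkowski sum $\sum_i\mathrm{conv}(Q_i)$. Otherwise, some vector $\pi$ satisfies $\pi\cdot u>\sum_i\max_{x\in Q_i}\pi\cdot x$. We may assume that $\pi\geq0$, since $u\geq0$ and each $Q_i$ is closed downwards. Let $V(z)$ be the maximum of $\pi\cdot x$ over the multisets $x$ of total size at most $z$. This is a valuation with $V(p)\geq\pi_p$ for every size $p$, and it contradicts Corollary \ref{cor:dual}.

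The Shapley--Folkman lemma \cite{Starr} states that every point of $\sum_i\mathrm{conv}(Q_i)\subseteq\mathbb R^d$ can be written as $\sum_ix_i$, with $x_i\in\mathrm{conv}(Q_i)$ for all $i$ and $x_i\in Q_i$ for all but at most $d$ indices. Apply it to $u$, and let $F$ be the set of exceptional indices, so that $|F|\leq3M$. Every machine $i\notin F$ receives the items described by $x_i$.

The remaining items have total size at most $\sum_{i\in F}c_i$. Let $K$ of them be dummy items. We place the other remaining items on the machines of $F$ as long as one of them fits. If some items are left over, then every machine of $F$ has less than $4M$ free capacity. The leftover items then have total size below $4M(|F|-K)$, so their number is below $4(|F|-K)\leq12M-K$. Each of them can take the place of one of the $12M-K$ dummy items on the machines outside $F$. This packs $A'$ and completes the proof of Lemma \ref{lem:thin}.

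\subsection{The complete algorithm}
After uniting the small jobs and rounding, the algorithm works in rounds. A round first performs exact steps until none is possible. Let $n'$ be the number of items in the $H$ classes at this point. If $n'\leq2HN_0$, the algorithm stops. Otherwise, it applies Lemma \ref{lem:thin} simultaneously to all classes with at least $N_0$ items.

Every round is a $(1+\frac1M)$-replacement. The classes that are thinned contain at least $\frac{n'}2$ items, so $n'$ decreases by at least $\frac{n'}{64}$. Initially $n'\leq\frac{2m}\eps$, and therefore there are at most $R$ rounds of thinning. The overall factor is at most $(1+\eps)(1+\frac1M)^{R+1}\leq(1+\eps)e^\eps\leq1+4\eps$, and returning to the actual sizes can only decrease loads. The number of bags is at most $2HN_0+2m+1$, where $H,\Lambda=O(\log\frac1\eps)$ and $M=O(\frac1\eps\log\frac1\eps)$. Running the algorithm with $\frac\eps4$ in place of $\eps$ gives our first result.

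\begin{theorem}\label{thm:upper}
For every $m$ and $0<\eps\leq\frac12$, any set of jobs can be packed in time polynomial in $n$ and $\frac1\eps$ into $O((\frac m{\sqrt\eps}+\frac1{\eps^2})\log^4\frac1\eps)$ bags that $(1+\eps)$-replace the jobs. In particular, these bags are $(1+\eps)$-robust for arbitrary speeds.
\end{theorem}

\section{Lower bounds on the number of bags\label{sec:lower}}
Let $0<\eps\leq10^{-5}$, and let $D$ be the largest even integer with $4D^2\eps\leq1$. Thus $D>66$ and $D=\Theta(1/\sqrt\eps)$. Both constructions use {\em short} jobs of sizes $D+1,\ldots,2D$, with one scenario for each of these sizes. In each scenario, many machines have room for just one short job, and this job must fit almost exactly.

\paragraph{Arbitrary speeds.}
The instance consists of $m-1$ short jobs of each size.

\begin{lemma}\label{lem:lbspeed}
Every $(1+\eps)$-robust set of bags for this instance has at least $\frac{D(m-1)}2$ bags.
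\end{lemma}
\begin{proof}
For $a\in\{D+1,\ldots,2D\}$, take $m-1$ machines of speed $a$ and one of speed $P-(m-1)a$. The optimal makespan is $1$. Consider a schedule of the bags with makespan at most $1+\eps$. Since $(1+\eps)a<a+1$, each of the first $m-1$ machines has at most one job, of size at most $a$. The load of the last machine exceeds its speed by at most $\eps P\leq2\eps D^2(m-1)\leq\frac{m-1}2$. Hence at least $\frac{m-1}2$ of the first $m-1$ machines have load exactly $a$. So for every $a$, at least $\frac{m-1}2$ bags consist of a single job of size $a$.
\end{proof}

\paragraph{A stochastic number of identical machines.}
Now let $m\geq5/\eps$ and $h=\lfloor m/3\rfloor$, so that $h\geq6D^2$. The instance consists of $2h$ short jobs of each size and $h$ {\em long} jobs of size $L=D(3D+1)$. For $a\in\{D+1,\ldots,2D\}$ let $C_a=L+a$, and note that $3D^2+2D<C_a\leq4D^2$.

\begin{lemma}\label{lem:ka}
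For every $a$ there is an integer $k_a\in[h,3h]$ with $\opt_{k_a}\leq C_a$ and $k_aC_a\leq P+6h$.
\end{lemma}
\begin{proof}
We construct a schedule of makespan $C_a$ with total idle time at most $6h$. Each of the first $h$ machines gets a long job and a job of size $a$. The short jobs whose sizes differ from $a$ and from $3D+1-a$ form $h(D-2)$ pairs, each of total size $3D+1$. Each of the next $\lfloor h(D-2)/D\rfloor$ machines gets $D$ such pairs and a job of size $a$. All these machines have load exactly $C_a$.

At most $3h+2D\leq4h$ short jobs remain, and we pack them by Next Fit into further machines of capacity $C_a$. Each of these machines except the last has idle time below $2D$ and load above $3D^2$, so there are at most $\frac{8h}{3D}$ of them. The total idle time is at most $\frac{16h}3+4D^2\leq6h$. The number $k_a$ of machines used is at most $2h+\frac{8h}{3D}+1\leq3h$.
\end{proof}

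We draw $a$ uniformly at random, and we let the number of machines be $k_a$.

\begin{lemma}\label{lem:lbid}
Every set of bags whose expected makespan is at most $(1+\eps)\mathbb E[\opt_{k_a}]$ has at least $\frac{hD}{450}$ bags.
\end{lemma}
\begin{proof}
Let $C_a+e_a$ be the optimal makespan of the bags on $k_a$ machines. It is at least $P/k_a$, so $e_a\geq-6$ by Lemma \ref{lem:ka}. Moreover, $\mathbb E[e_a]\leq4D^2\eps\leq1$. By Markov's inequality, at least $\frac D2$ values of $a$ have $e_a\leq8$. At least $\frac D2-8\geq\frac D3$ of them also satisfy $a\leq2D-8$. Fix such a value, and an optimal schedule of the bags for it.

The makespan is at most $L+2D$. Thus the long jobs are on $h$ different machines, and each of these machines has at most one short job. The total idle time before the makespan is at most $6h+8k_a\leq30h$. Hence at least $\frac h2$ of these machines have idle time at most $60$. Each of them has a short job with size in $[a-66,a+8]$, and the bag of this job contains no other short job.

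So for each of at least $\frac D3$ values of $a$, there are at least $\frac h2$ bags whose only short job has size in $[a-66,a+8]$. A bag is counted for at most $75$ values of $a$, and the claim follows.
\end{proof}

By averaging, the same bound holds for randomized algorithms. A $(1+\eps)$-robust set of bags satisfies the assumption of Lemma \ref{lem:lbid}, so we have proved the following.

\begin{theorem}\label{thm:lower}
Let $0<\eps\leq10^{-5}$. For every $m\geq2$, some instances require $\Omega(m/\sqrt\eps)$ bags in order to be $(1+\eps)$-robust for arbitrary speeds. For $m\geq5/\eps$ this holds for identical machines, even for the expected makespan under a known distribution.
\end{theorem}

In contrast, $O(m\log\frac1\eps)$ bags suffice for equal jobs. Indeed, with $P=m$, exact steps leave at most $m$ items in each interval $[2^i,2^{i+1})$. The items of size at most $\frac\eps2$ then have total size $O(\eps m)$, and Lemma \ref{lem:small} turns them into $O(m)$ items.

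We apply Theorem \ref{thm:upper} with $\eps=\Theta(\alpha^{-2}\log^8\alpha)$ and Theorem \ref{thm:lower} with $\eps=\Theta(\alpha^{-2})$, and obtain the trade-off announced in the introduction.

\begin{corollary}
For all sufficiently large $\alpha$ and all $m\geq\alpha^3$, the best robustness factor with $\alpha m$ bags is at least $1+\Omega(\alpha^{-2})$ and at most $1+O(\alpha^{-2}\log^8\alpha)$. This holds both for identical machines and for arbitrary speeds.
\end{corollary}

\section{A $\boldsymbol{\frac32}$-robust set of $\boldsymbol m$ bags for identical machines\label{sec:three}}
In this section $b=m$. We start from a schedule on $m$ machines with makespan at most $(1+\eps)\opt_m$ \cite{HS87}, and scale the sizes so that this makespan is $1$. We refer to its $m$ job sets as {\em bins}. The algorithm couples the bins, and it splits every couple into a heavy bag and a light bag.

\subsection{Creating the bags}

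\paragraph{Balancing the bins.}
We scan the jobs once, in non-increasing order of size. Each job is removed from its bin and is then inserted into a bin of minimum load. Let $\ell$ be the minimum load at the end.

\begin{lemma}\label{lem:bal}
All loads remain at most $1$, and every bin with at least two jobs has load at most $2\ell$.
\end{lemma}
\begin{proof}
A step never increases the maximum load and never decreases the minimum load. Let $q$ be the size of the last job inserted into a given bin, which is a smallest job of its final contents. Just before this insertion the bin had load at most $\ell$, so its final load is at most $\ell+q$. If it has at least two jobs, then $q$ is at most half of this load, and the claim follows.
\end{proof}

\paragraph{Forming couples.}
Sort the bins in non-increasing order of their largest job, with empty bins last. If $m$ is odd, the first bin becomes a bag, which we call the {\em lone bag}. Of the other $2t$ bins, the first $t$ are the {\em receivers} $R_1,\ldots,R_t$, in this order. The rest are the {\em suppliers} $S_1,\ldots,S_t$, which we re-index in non-increasing order of load. Couple $i$ consists of $R_i$ and $S_i$.

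Consider a couple $(R,S)$, and let $v=p(R)+p(S)\leq2$ be its size. Its {\em standard split} starts with $R$ as the heavy bag and $S$ as the light bag. It scans the jobs of $S$ in non-increasing order of size, and moves a job to the heavy bag whenever the size of that bag stays at most $\frac34v$. Let $l$ be the final size of the light bag. Two properties hold.
\begin{enumerate}
\item[(P1)] Every job in the light bag is larger than $l-\frac v4$, since it could not be moved.
\item[(P2)] The heavy bag has size at most $\frac34v$, or it equals $R$ and consists of a single job. Indeed, if $p(R)>\frac34v$, then nothing is moved and $p(R)>3p(S)\geq3\ell$, so Lemma \ref{lem:bal} applies.
\end{enumerate}

\paragraph{Exceptional couples.}
A couple is {\em exceptional} if its light bag has at least two jobs and $l>\frac34$. The {\em alternative split} of such a couple starts again from $(R,S)$ and moves only one job, namely a smallest job of that light bag.

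\begin{lemma}\label{lem:exc}
An exceptional couple satisfies $v>2l$. In its alternative split, the heavy bag has size at most $\frac32$. The light bag has size below $\frac12$, and it contains a job of size at least $\frac l2$.
\end{lemma}
\begin{proof}
If the standard light bag had at least three jobs, then (P1) would give $l>3(l-\frac v4)$, that is, $l<\frac38v\leq\frac34$. So it has two jobs, of sizes $z\geq z'$. By (P1), $z'>l-\frac v4>\frac14$, and hence $\frac l2\leq z<\frac v4\leq\frac12$. This proves $v>2l$ and $p(R)+z'\leq\frac32$.

No job was moved before $z'$ was scanned, since otherwise $p(S)\geq l+z'>1$. As $z'$ was not moved, $p(R)+z'>\frac34v$. Therefore the alternative light bag, which contains $z$, has size below $\frac v4\leq\frac12$.
\end{proof}

We sort the exceptional couples in non-decreasing order of $l$, and group consecutive ones into {\em teams} of two. The second couple of each team gets the alternative split, and so does the last exceptional couple if it has no partner. All other couples get the standard split. This creates at most $m$ bags, each of size at most $\frac32$.

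\subsection{Scheduling the bags}
Fix $k\leq m$, and let $C=\max\{1,\opt_k\}$. Since $\opt_m\leq\opt_k$, we have $C\leq(1+\eps)\opt_k$. We show that the bags fit on $k$ machines with makespan at most $\frac32C$.

For a threshold $y\in(\frac12C,\frac34C)$, let
$$Y=\tfrac32C-y\in(\tfrac34C,C)\qquad\mbox{and}\qquad\tau=C-Y=y-\tfrac12C\in(0,\tfrac14C).$$
The {\em cost} of a bag is $0$ if its size is at most $y$, it is $\frac12$ if its size is in $(y,Y]$, and it is $1$ if its size exceeds $Y$.

\begin{lemma}\label{lem:fold}
If the total cost is below $k+\frac12$ for every threshold, then the bags have a schedule of makespan at most $\frac32C$.
\end{lemma}
\begin{proof}
Let $a_1\geq a_2\geq\cdots$ be the sizes of the bags larger than $\frac12C$. There are fewer than $2k$ of them, as $P\leq kC$. Assign bag $j$ to machine $j$ if $j\leq k$, and otherwise to machine $2k+1-j$.

If a load exceeds $\frac32C$, then $a_i+a_j>\frac32C$ for some $i<j$ with $i+j=2k+1$. Choose $y$ strictly between $\max\{\frac12C,\frac32C-a_i\}$ and $\min\{a_j,\frac34C\}$. Then at least $j$ bags exceed $y$ and at least $i$ bags exceed $Y$. So the total cost is at least $k+\frac12$, a contradiction.

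Each remaining bag has size at most $\frac12C$. We add it to a least loaded machine, whose load is at most $C$.
\end{proof}

Fix a threshold. A couple is {\em deficient} if it is not exceptional and one of the following holds.
\begin{enumerate}
\item[(a)] Its heavy bag exceeds $Y$ and $v<C$. By (P2), its receiver is then a single job larger than $Y$, and its supplier has size below $\tau$.
\item[(b)] Its light bag exceeds $Y$. Since $Y>\frac34$, this bag is then a single job.
\end{enumerate}

\paragraph{Bounding the cost by the total size.}
The {\em excess} of a bag $B$ is $C\cdot\cost(B)-p(B)$, and the excess of several bags is the sum of their excesses. A single bag always has excess below $\frac14C$. It has non-positive excess if its size is at most $Y$.

\begin{lemma}\label{lem:case1}
If no couple is deficient, then the total cost is below $k+\frac12$.
\end{lemma}
\begin{proof}
Consider a standard split in which $l\leq Y$, and in which $v\geq C$ if the heavy bag exceeds $Y$. Its excess is non-positive. This is clear if the heavy bag is at most $Y$. Otherwise, either $l\leq y$ and the cost is $1$, or $l>y$, the cost is $\frac32$, and $v>Y+y=\frac32C$. This covers all couples that are not exceptional.

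Next consider a team, with parameters $l_1\leq l_2$ and sizes $v_1,v_2$. The light bag of its second couple has cost $0$ by Lemma \ref{lem:exc}, so the cost of the team is at most $3$. If $l_1>Y$, then $v_1$ and $v_2$ both exceed $2l_1>\frac32C$, and the excess is negative.

Suppose that $l_1\leq Y$. The first heavy bag has size $v_1-l_1<\frac34v_1$, so the first couple is covered by the first paragraph. We are done unless the second couple has positive excess. In that case its heavy bag exceeds $Y$ and $v_2<C$. The first fact gives $C<2$, as no bag exceeds $\frac32$. The second gives $l_1\leq l_2<\frac12C$, so both light bags of the team have cost $0$. Their sizes exceed $\frac34$ and $\frac38$. Hence the excess of the team is below $2\cdot\frac14C-\frac34-\frac38<0$.

The lone bag and the exceptional couple without a partner, if they exist, have excess below $\frac14C$ each. So $C$ times the total cost is below $P+\frac12C\leq(k+\frac12)C$.
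\end{proof}

\paragraph{Bounding the cost by weights.}
The {\em weight} of a job of size $p$ is $0$ if $p\leq\tau$, it is $p/C$ if $\tau<p\leq Y$, and it is $1$ if $p>Y$. A machine of load at most $C$ carries weight at most $1$, because the other jobs on a machine with a job larger than $Y$ are smaller than $\tau$. Thus the total weight is at most $k$.

\begin{lemma}\label{lem:case2}
If some couple is deficient, then the total cost is at most $k$.
\end{lemma}
\begin{proof}
We show that the total cost is at most the total weight, starting with the light bags. A light bag of positive cost comes from a standard split. By (P1), its jobs are larger than $y-\frac12\geq\tau$, so its weight is at least $l/C$. This covers its cost if $l\leq Y$. Its cost is also covered if it is a single job. Otherwise, it belongs to the first couple of a team, and its weight exceeds $\frac34$. The other light bag of this team has cost $0$ and contains a job of size at least $\frac l2>\frac38C$. The two light bags together thus have cost $1$ and weight above $1$.

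We turn to the other bags. A bag that contains a job larger than $Y$ has weight at least its cost. A deficient couple contains such a job, and hence so does the lone bag, if it exists. If there is a deficient couple of type (b), then a supplier contains such a job. So do all receivers, and we are done.

Finally, suppose that couple $i$ is of type (a). Then each of $R_1,\ldots,R_i$ contains a job larger than $Y$, and $\ell\leq p(S_i)<\tau$. By Lemma \ref{lem:bal}, every bin with at least two jobs has load below $2\tau<\frac12C$. Moreover, $\frac34C<Y<1$, and so $\tau<\frac13$.

Consider a couple $j>i$ whose receiver has no job larger than $Y$. Then $p(R_j)\leq Y$ and $p(S_j)<\tau$. The couple is therefore not exceptional, and its size is below $C$. By (P2), its heavy bag has size at most $Y$, and thus cost at most $\frac12$. If this cost is positive, then $p(R_j)>y-\tau=\frac12C$. In this case $R_j$ is a single job, and its weight exceeds $\frac12$.
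\end{proof}

Lemmas \ref{lem:fold}, \ref{lem:case1} and \ref{lem:case2} show that the bags fit on $k$ machines with makespan at most $\frac32(1+\eps)\opt_k$, for every $k\leq m$. If we start from an optimal schedule on $m$ machines, the factor $1+\eps$ disappears. After scaling $\eps$, we obtain our last result.

\begin{theorem}
For an unknown number $k\leq m$ of identical machines, every set of jobs has a $\frac32$-robust partition into at most $m$ bags. For every fixed $\eps>0$, a $(\frac32+\eps)$-robust partition and its schedules can be computed in polynomial time.
\end{theorem}

\end{document}
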